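# Chains of isomorphisms and Beilinson's regulator.

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burgos and Wang proved that higher Bott-Chern forms represent Beilinson's regulator on the algebraic $K$-theory of every smooth complex variety. We give a direct proof of their theorem. The Bott-Chern forms of chains of automorphisms of the trivial bundle make up a cocycle on $B_\cdot GL_N$. Lengthening each chain by one term produces a coboundary that identifies this cocycle with the universal Chern character. The proof uses no homotopy theory of sheaves, no $K$-theory of simplicial schemes, and no computation of the cohomology of a classifying space.

## Introduction.

Our purpose is to give a short proof of the theorem of Burgos and Wang that extends Chern-Weil theory to higher algebraic $K$-theory.

Let $X$ be a smooth complex variety and $\overline E$ a hermitian vector bundle on $X$, with curvature $K$. By Chern's theorem, the closed form $\operatorname{Tr}\exp(-K)$ represents the Chern character of $E$. This class is additive in exact sequences. The form is not, and its defect is measured by a Bott-Chern form. For $X$ proper, Gillet and Soulé [G-S] showed that these secondary forms compute Beilinson's regulator
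$$
\rho:K_n(X)\longrightarrow\bigoplus_p H^{2p-n}_{\mathcal H}(X,\mathbb R(p))
$$
when $n=1$. Burgos and Wang attached forms to exact cubes of every dimension, and obtained from them a map $\operatorname{ch}$ between the same groups for all $n$. Their main result is the following.

**Theorem** ([B-W, Theorem 5.2]). *Let $X$ be a smooth separated scheme of finite type over $\mathbb C$. Then $\operatorname{ch}(\sigma)=\rho(\sigma)$ for all $n\ge0$ and all $\sigma\in K_n(X)$.*

The original proof extends both maps to simplicial schemes and evaluates them on a universal element of $\widehat K_{-1}$ of Schechtman's delooping $\mathcal BP$ [Sch]. The computation of the cohomology ring of $\mathcal BP$ shows that the two values differ by decomposable classes, and these act trivially on homotopy groups.

The simplest proof known to us is due to Feliu [Fe 1]. She avoids the delooping by means of a uniqueness theorem for weakly additive maps in the homotopy category of simplicial sheaves. Through the $K$-theory of the simplicial schemes $B_\cdot GL_N$, this reduces the question to Grassmannians. Riou [Ri] obtained related uniqueness theorems from $\mathbb A^1$-homotopy theory. Bunke and Tamme [B-T] compared a different differential-geometric regulator with $\rho$ by means of sheaves of spectra.

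Here we compare the two maps directly on cycles. One may suppose that $X=\operatorname{Spec}R$. Then $\sigma$ determines a cycle $z$ of some group $GL_N(R)$, and $\rho(\sigma)$ is by definition the value on $z$ of the universal Chern character. On the other hand, $\operatorname{ch}(\sigma)$ is the value on $z$ of the cocycle $\beta$ given by the Bott-Chern forms of the chains of isomorphisms
$$
\overline{\mathcal O}^N\to\dots\to\overline{\mathcal O}^N .
$$
To identify $\beta$, take the tautological bundle $\overline E$ of a Grassmannian. Over the simplicial variety of its frames, the Bott-Chern forms of the longer chains
$$
\overline E\to\overline{\mathcal O}^N\to\dots\to\overline{\mathcal O}^N
$$
give a cochain whose coboundary is $\beta$ minus the Chern form of $\overline E$. Since Stiefel manifolds are highly connected, this determines the class of $\beta$.

The only substantial result of $K$-theory that we use is the comparison of the plus construction with Waldhausen's construction, which is already needed for $\operatorname{ch}$ and $\rho$ to have the same source. No descent theorem or additivity property of the two maps is required.

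Several of the ideas have precedents. Testing on $B_\cdot GL_N$ and on Grassmannians occurs in both [B-W] and [Fe 1]. Dan [Da] considers chains of isomorphisms of hermitian bundles and the restriction of higher Bott-Chern forms to $B_\cdot GL_N$, but he invokes the theorem of Burgos and Wang to identify the result. Our cochain is modelled on the classical construction of characteristic cocycles from transition functions (see [B-S-S]). The approximation of classifying spaces by means of Stiefel manifolds is standard in equivariant cohomology.

A *variety* will be a smooth separated scheme of finite type over $\mathbb C$, and vector bundles will be algebraic. We fix $p\ge0$ and treat the components of weight $p$.

In §1 we collect the facts about absolute Hodge cohomology that we need. In §2 we represent Hurewicz images by chains of isomorphisms. In §3 we isolate three formal properties of higher Bott-Chern forms and use them to identify $\beta$. The comparison with $\rho$ is made in §4. Finally, §5 recalls the construction of Burgos and Wang and checks the three properties, so that no result of [B-W] is assumed.

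## §1 Absolute Hodge cohomology.

This section fixes the notation for the cohomology of varieties and simplicial varieties, and for hermitian bundles.

**(1.1)** Let $E^*_{\log}(X)$ be the complex of smooth forms on $X$ with logarithmic singularities at infinity [Bu]. Let $F$ be its Hodge filtration and $\widehat W$ the décalée of its weight filtration. Denote by $\mathfrak H^*(X,p)$ the simple complex of
$$
(2\pi i)^p\widehat W_{2p}E^*_{\log}(X)_{\mathbb R}\oplus(\widehat W_{2p}\cap F^p)E^*_{\log}(X)\longrightarrow\widehat W_{2p}E^*_{\log}(X),\qquad(r,f)\mapsto f-r .
$$
It is contravariant in $X$, and its cohomology is the real absolute Hodge cohomology $H^*_{\mathcal H}(X,\mathbb R(p))$. By [Be 2] there are natural exact sequences
$$
0\to\operatorname{Ext}^1(\mathbb R,H^{q-1}(X,\mathbb R(p)))\to H^q_{\mathcal H}(X,\mathbb R(p))\to\operatorname{Hom}(\mathbb R,H^q(X,\mathbb R(p)))\to0,\tag{1}
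$$
where $\operatorname{Hom}$ and $\operatorname{Ext}$ are taken in the category of real mixed Hodge structures. Hence a morphism that induces isomorphisms on real singular cohomology in degrees $\le r$ does the same on absolute Hodge cohomology.

**Lemma 1.1** (Jouanolou, Thomason; see [We 1, §4]). *For every variety $X$ there is a morphism $X'\to X$, with $X'$ an affine variety, that induces an isomorphism on absolute Hodge cohomology.*

*Proof.* We may suppose $X$ connected. Cover it by finitely many non-empty affine open sets $U_i$. As $X$ is smooth and separated, $X-U_i$ is a divisor, possibly empty. So it is the zero set of a section $s_i$ of a line bundle $L_i$. In the total space of $\bigoplus L_i^\vee$, put
$$
X'=\Big\{(\phi_i)\ \Big|\ \sum\phi_i(s_i)=1\Big\}.
$$
The functions $\phi_i(s_i)$ generate the unit ideal on $X'$. The locus $\phi_i(s_i)\ne0$ is affine, being a principal open subset of $X'|_{U_i}$. Therefore $X'$ is affine. Since $X'\to X$ is a locally trivial bundle of affine spaces, it is a homotopy equivalence, and (1) applies. $\square$

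**(1.2)** Let $C$ be a cosimplicial cochain complex, not necessarily bounded. Write $C^{n,q}$ for its part of cosimplicial degree $n$ and cochain degree $q$, and $\delta$ for the alternating sum of the cofaces. Its total complex is
$$
\operatorname{Tot}^kC=\prod_{n\ge0}C^{n,k-n},\qquad(Dx)_n=dx_n-(-1)^k\delta x_{n-1},\qquad x_{-1}=0 .
$$

**Lemma 1.2.** *Suppose that, in each cosimplicial degree, $f:C\to C'$ induces isomorphisms on $H^q$ for all $q\le r$. Then $\operatorname{Tot}f$ is bijective on $H^q$ for $q<r$ and injective on $H^r$.*

*Proof.* In each cosimplicial degree, the cone $Q$ of $f$ is exact in degrees $<r$. Since $\operatorname{Tot}Q$ is the cone of $\operatorname{Tot}f$, it is enough to prove the same for $\operatorname{Tot}Q$.

Let $x$ be a cocycle of degree $k<r$. Suppose that $y_0,\dots,y_{n-1}$ have been chosen so that $x'=x-D(y_0,\dots,y_{n-1},0,\dots)$ vanishes in cosimplicial degrees $<n$. Then $dx'_n=(Dx')_n=0$. As $x'_n$ has degree $k-n<r$, we can choose $y_n$ with $dy_n=x'_n$. The sequence $y$ so obtained satisfies $Dy=x$. $\square$

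**Definition 1.3.** A *model* is a contravariant functor $A^*$ from varieties to cochain complexes, together with a natural quasi-isomorphism $\mathfrak H^*(\cdot,p)\to A^*$.

For a simplicial variety $Z_\cdot$, let $A^*(Z_\cdot)$ be the total complex of $n\mapsto A^*(Z_n)$. The absolute Hodge cohomology of $Z_\cdot$ is the cohomology of $\mathfrak H^*(Z_\cdot,p)$. By Lemma 1.2, any model computes it. The pull-back by an augmentation $\pi:Z_\cdot\to Y$ is given by $a\mapsto(\pi^*a,0,0,\dots)$.

Let $z=\sum m_g\,g$ be an integral $n$-cycle of the simplicial set $\operatorname{Hom}(X,Z_\cdot)$. For $x\in A^k(Z_\cdot)$ put
$$
\langle x,z\rangle=\sum m_g\,g^*x_n\in A^{k-n}(X).
$$
Since $z$ is a cycle, $\langle Dx,z\rangle=d\langle x,z\rangle$. We thus obtain a map, independent of the model,
$$
\langle\,\cdot\,,z\rangle:H^{2p}_{\mathcal H}(Z_\cdot,\mathbb R(p))\longrightarrow H^{2p-n}_{\mathcal H}(X,\mathbb R(p)).
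$$

**(1.3)** A vector bundle $E$ on a variety, or on a simplicial variety, has a Chern character in absolute Hodge cohomology, which commutes with pull-backs ([Be 1], [Be 2], [Gi]). We write $\operatorname{ch}^p(E)$ for its component of weight $p$.

Following [B-W], all metrics will be smooth at infinity. That is, a *hermitian bundle* on $X$ is the restriction of a vector bundle with a smooth hermitian metric on some smooth compactification of $X$. The trivial bundle with its standard metric, $\overline{\mathcal O}^N$, is an example.

By resolution of singularities, any morphism from $X$ to a proper scheme extends to some smooth compactification of $X$. Take as target a compactification of another variety, a product of two compactifications of $X$, or a Grassmann bundle over a compactification. This shows that hermitian bundles are stable under pull-backs, orthogonal sums, tensor products and locally free quotients. Taking as target the Grassmann scheme of quotients of a coherent extension shows that every vector bundle extends to a vector bundle on some compactification, and so admits such a metric.

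If $\alpha$ is the part of degree $2p$ of $\operatorname{Tr}\exp(-K)$, the *Chern form* of $\overline E$ is the cocycle $(\alpha,\alpha,0)\in\mathfrak H^{2p}(X,p)$. It represents $\operatorname{ch}^p(E)$. Indeed, by naturality we may suppose $X$ proper. Then the left-hand term of (1) vanishes for $q=2p$, and the assertion is Chern's theorem.

## §2 Chains of isomorphisms.

We now describe the Hurewicz image of an element of the $K$-theory of an affine variety.

**(2.1)** Consider the exact category of hermitian bundles on $X$, in which the morphisms are all the morphisms of the underlying bundles. It is equivalent to the category of vector bundles. We take it to be small and fix a zero object.

Let $S(X)$ be its Waldhausen simplicial set. An $m$-simplex is a functor $(i,j)\mapsto E_{i,j}$ on the ordered set of pairs $0\le i\le j\le m$, such that $E_{i,i}=0$ and each sequence $E_{i,j}\to E_{i,k}\to E_{j,k}$ is short exact. The face $\partial_i$ omits the index $i$. One has
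$$
K_n(X)=\pi_{n+1}|S(X)| .
$$

Let $\mathcal G$ be the groupoid of hermitian bundles on $X$ and isomorphisms, not necessarily isometric. An $n$-simplex $V=(V_0\to\dots\to V_n)$ of its nerve $\mathcal N\mathcal G$ will be called a *chain of length $n$*.

We regard a point of $B_nGL_N=GL_N^n$ as a chain $\mathbb C^N\to\dots\to\mathbb C^N$, with $\partial_i$ omitting the $i$-th term. The tautological bundle $\mathcal U_N$ on $B_\cdot GL_N$ has as its fibre the vector space obtained by identifying the terms of the chain. For $X=\operatorname{Spec}R$,
$$
BGL_N(R)=\operatorname{Hom}(X,B_\cdot GL_N)\subset\mathcal N\mathcal G
$$
consists of the chains whose terms are all equal to $\overline{\mathcal O}^N$.

Let $iS_m$ be the groupoid of isomorphisms between elements of $S_m(X)$, and let $T$ be the realization of the bisimplicial set $\mathcal N_q\,iS_m$. Since $iS_0$ is a point and $iS_1=\mathcal G$, there is a canonical map $|\mathcal N\mathcal G|\times[0,1]\to T$ with an adjoint
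$$
j:|\mathcal N\mathcal G|\longrightarrow\Omega T .
$$
In the identification $\pi_n\Omega T=\pi_{n+1}T$ we place the loop coordinate last. The two usual definitions of $K_n(R)$ are identified by the following theorem.

**Theorem 2.1** (Quillen, Waldhausen; [Gr], [Wal, §§1.3, 1.4, 1.9], see also [We 2, Chapter IV]). *The inclusion $|S(X)|\to T$ is a homotopy equivalence. If $X=\operatorname{Spec}R$, then $j$ induces a homotopy equivalence $\theta$ from $BGL(R)^+$ to the base component of $\Omega T$. The restriction of $\theta$ to $BGL_N(R)$ is homotopic to the translate of $j$ by the inverse of the loop $j(\overline{\mathcal O}^N)$.*

Let $n\ge1$ and $\sigma\in K_n(R)$. Since
$$
H_n(BGL(R)^+,\mathbb Z)=\varinjlim_N H_n(BGL_N(R),\mathbb Z),
$$
the Hurewicz image of $\sigma\in\pi_nBGL(R)^+$ is represented by an $n$-cycle $z$ of some $BGL_N(R)$. We shall say that $z$ is a *cycle for $\sigma$*.

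**(2.2)** A chain gives a simplex of $S(X)$ of one dimension more.

**Definition 2.2.** For a chain $V$ of length $n$, let $\kappa V\in S_{n+1}(X)$ be the diagram with $(\kappa V)_{i,n+1}=V_i$ for $0\le i\le n$, with the arrows of $V$, and with all other terms zero.

The map $\kappa$ commutes with the simplicial operators acting on the indices $0,\dots,n$, and the remaining face is the base simplex:
$$
\partial_i\kappa V=\kappa\partial_iV\quad(0\le i\le n,\ n\ge1),\qquad\partial_{n+1}\kappa V=* .\tag{2}
$$

**Proposition 2.3.** *Let $X=\operatorname{Spec}R$, let $n\ge1$, and let $z$ be a cycle for $\sigma\in K_n(X)$. Then $\kappa z$ represents the Hurewicz image of $\sigma$ in $H_{n+1}(S(X),*)$.*

*Proof.* For a map $f:B\to\Omega T$ and a class $w\in H_n(B)$, let $f_\sharp w\in H_{n+1}(T,*)$ be the image of $w\times[0,1]$ by the adjoint of $f$. This class depends only on the homotopy class of $f$. It is additive under composition of loops, and it vanishes for constant $f$ because $n\ge1$. By Theorem 2.1, the Hurewicz image of $\sigma\in\pi_{n+1}T$ is therefore $\theta_\sharp z=j_\sharp z$.

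Let $B$ be the realization of the bisimplicial set of functors $[q]\times[m]\to\mathcal G$. Such a functor $V$ is a string of $q$ isomorphisms between chains of length $m$, so it gives an element $\kappa V\in\mathcal N_q\,iS_{m+1}$. By the properties of $\kappa$ just noted, the formula
$$
k(V;v,u)(t)=\big(\kappa V;\,v,\,((1-t)u,t)\big),\qquad v\in\Delta^q,\quad u\in\Delta^m,
$$
in barycentric coordinates, defines a map $k:B\to\Omega T$.

The space $B$ contains two copies of $|\mathcal N\mathcal G|$, given by $m=0$ and by $q=0$. On the first, $k$ is $j$. Call $j'$ its restriction to the second. The map $(u,t)\mapsto((1-t)u,t)$ from $\Delta^n\times[0,1]$ to $\Delta^{n+1}$ has degree $+1$. Hence $j'_\sharp z$ is the class of $\kappa z$.

It remains to see that the two inclusions $|\mathcal N\mathcal G|\to B$ are homotopic. A chain $V$ of length $m$ determines compatible isomorphisms between any two of its terms. Given a non-decreasing map $\epsilon:[m]\to\{0,1\}$, use them as the arrows of the functor
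$$
[m]\times[m]\to\mathcal G,\qquad(a,b)\longmapsto\begin{cases}V_a,&\text{if }\epsilon(a)=0,\\ V_b,&\text{if }\epsilon(a)=1.\end{cases}
$$
This defines a simplicial map from $\mathcal N\mathcal G\times\Delta[1]$ to the diagonal of the bisimplicial set. Its two ends are the two inclusions. $\square$

## §3 Higher characteristic classes.

In this section we state the properties of higher Bott-Chern forms on which the proof rests, and determine the class that they define on $B_\cdot GL_N$.

**(3.1)** We use the following terminology.

**Definition 3.1.** A *Bott-Chern cocycle* with values in a model $A^*$ assigns an element $c(E)\in A^{2p-n}(X)$ to each variety $X$, each $n\ge0$ and each $E\in S_{n+1}(X)$, subject to three conditions.

- (i) The element $c(E)$ depends only on the isometry class of $E$, commutes with pull-backs, and is zero when $E$ is the base simplex.
- (ii) If $n\ge1$, then $dc(E)=\sum_{i=0}^{n+1}(-1)^ic(\partial_iE)$.
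- (iii) If $n=0$, so that $E$ is a hermitian bundle, then $c(E)$ is closed and represents $\operatorname{ch}^p(E)$.

Composing $c$ with the Hurewicz map gives homomorphisms, natural in $X$,
$$
\operatorname{ch}_c:K_n(X)\longrightarrow H_{n+1}(S(X),*)\longrightarrow H^{2p-n}_{\mathcal H}(X,\mathbb R(p)).
$$

**(3.2)** Fix a Bott-Chern cocycle $c$. For a chain $V$ of length $n$ on $X$, put $b(V)=c(\kappa V)\in A^{2p-n}(X)$. By (2), (i) and (ii),
$$
db(V)=\sum_{i=0}^n(-1)^ib(\partial_iV)\qquad(n\ge1).\tag{3}
$$
The variety $GL_N^n$ carries the universal chain
$$
U_n=\big(\overline{\mathcal O}^N\xrightarrow{g_1}\cdots\xrightarrow{g_n}\overline{\mathcal O}^N\big),
$$
and $\partial_iU_n=\partial_i^*U_{n-1}$. Put $\beta_n=b(U_n)$. Then $d\beta_0=0$, and (3) reads $d\beta_n=\delta\beta_{n-1}$. Thus $\beta=(\beta_n)$ is a cocycle of $A^{2p}(B_\cdot GL_N)$.

**Proposition 3.2.** *The cocycle $\beta$ represents $\operatorname{ch}^p(\mathcal U_N)$.*

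*Proof.* Let $Y$ be the Grassmannian of $N$-planes in $\mathbb C^{N+p}$, and let $\overline E$ be its tautological subbundle, with any metric. Let $P_n$ be the variety of tuples $(y,f_0,\dots,f_n)$, where $y\in Y$ and each $f_i:E_y\to\mathbb C^N$ is an isomorphism. Omitting and repeating the $f_i$ makes $P_\cdot$ a simplicial variety. It has an augmentation $\pi:P_\cdot\to Y$ and a morphism
$$
\varphi:P_\cdot\to B_\cdot GL_N,\qquad\varphi(y,f_0,\dots,f_n)=(f_1f_0^{-1},\dots,f_nf_{n-1}^{-1}).
$$
The $f_i$ give an isomorphism $\pi^*E\cong\varphi^*\mathcal U_N$ of bundles on $P_\cdot$.

Consider on $P_n$ the chain of length $n+1$
$$
W_n=\big(\pi^*\overline E\xrightarrow{f_0}\overline{\mathcal O}^N\xrightarrow{f_1f_0^{-1}}\cdots\xrightarrow{f_nf_{n-1}^{-1}}\overline{\mathcal O}^N\big).
$$
The elements $\eta_n=b(W_n)$ form a cochain $\eta\in A^{2p-1}(P_\cdot)$. The faces of these chains are
$$
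\partial_0W_n=\varphi^*U_n,\qquad\partial_1W_0=\pi^*\overline E,\qquad\partial_{i+1}W_n=\partial_i^*W_{n-1}\quad(0\le i\le n,\ n\ge1).
$$
So (3) gives $d\eta_0=\varphi^*\beta_0-\pi^*c(\overline E)$, and $d\eta_n=\varphi^*\beta_n-\delta\eta_{n-1}$ for $n\ge1$. Since $\eta$ has odd degree, these equations say that
$$
D\eta=\varphi^*\beta-\pi^*c(\overline E).
$$
By (iii) it follows that
$$
\varphi^*[\beta]=\pi^*\operatorname{ch}^p(E)=\varphi^*\operatorname{ch}^p(\mathcal U_N).
$$

It only remains to see that $\varphi^*$ is injective in degree $2p$. The variety $P_0$ is the space of injective linear maps $\mathbb C^N\to\mathbb C^{N+p}$. It has the homotopy type of the Stiefel manifold $U(N+p)/U(p)$, which is $2p$-connected. Moreover $P_n\cong P_0\times GL_N^n$, with $\varphi$ the second projection. By the Künneth formula and (1), the map $A^*(GL_N^n)\to A^*(P_n)$ is an isomorphism on cohomology in degrees $\le2p$. Lemma 1.2 now gives the injectivity. $\square$

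## §4 Beilinson's regulator.

We can now compare the maps $\operatorname{ch}_c$ with the regulator.

**(4.1)** Beilinson's regulator is the Chern character from higher $K$-theory to absolute Hodge cohomology ([Be 1], [Be 2], [Gi]; see also [Ta]). We recall its definition. The component
$$
\rho^p:K_n(X)\longrightarrow H^{2p-n}_{\mathcal H}(X,\mathbb R(p))
$$
is natural in $X$, and for $n=0$ it sends $[E]$ to $\operatorname{ch}^p(E)$. If $X=\operatorname{Spec}R$, $n\ge1$, and $z$ is a cycle for $\sigma$ in $BGL_N(R)$, then
$$
\rho^p(\sigma)=\langle\operatorname{ch}^p(\mathcal U_N),z\rangle.\tag{4}
$$
By Lemma 1.1 these properties determine $\rho^p$.

Gillet's formulation gives the same formula. There the universal class is viewed as a map from $B_\cdot GL$ to the Dold-Puppe construction on the complex of coefficients, and this map is extended to the plus construction. As the target is a simplicial abelian group, the induced map on homotopy groups factors through homology, where it is given by (4).

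**(4.2)** The comparison holds for every Bott-Chern cocycle.

**Theorem 4.1.** *Let $c$ be a Bott-Chern cocycle. For every variety $X$, every $n\ge0$ and every $\sigma\in K_n(X)$,*
$$
\operatorname{ch}_c(\sigma)=\rho^p(\sigma).
$$

*Proof.* For $n=0$ this is condition (iii). Let $n\ge1$. Both sides are natural in $X$, so by Lemma 1.1 we may suppose that $X=\operatorname{Spec}R$.

Let $z=\sum m_g\,g$ be a cycle for $\sigma$ in $BGL_N(R)$. The chain corresponding to $g:X\to GL_N^n$ is $g^*U_n$. Hence, by (i),
$$
c(\kappa z)=\sum m_g\,g^*\beta_n=\langle\beta,z\rangle .
$$
The class of the left-hand side is $\operatorname{ch}_c(\sigma)$, by Proposition 2.3. The class of the right-hand side is $\rho^p(\sigma)$, by Proposition 3.2 and (4). $\square$

## §5 Higher Bott-Chern forms.

In defining their map, Burgos and Wang construct exactly a model and a Bott-Chern cocycle. A reader who accepts that definition has thus already obtained their theorem from Theorem 4.1. For completeness we recall the construction, which is that of [B-W, §§1, 3, 4], and verify what is needed. To shorten the verification we use an intermediate complex, and the usual projector onto normalized cubes (compare [Fe 2]).

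**(5.1)** Let $(x_i:y_i)$ be homogeneous coordinates on the $i$-th factor of $(\mathbb P^1)^n$. Let $\omega_i$ be the curvature form of the standard metric of $\mathcal O(1)$ on that factor. Consider the complex
$$
\mathfrak H^k_{\mathbb P}(X)=\bigoplus_{r-n=k}\mathfrak H^r(X\times(\mathbb P^1)^n,p),\qquad d\alpha=d_{\mathfrak H}\alpha+(-1)^r\sum_{i=1}^n(-1)^i\big(\alpha|_{x_i=0}-\alpha|_{y_i=0}\big).
$$
The complex $\widetilde{\mathfrak H}^*(X,p)$ of [B-W] is its quotient by the span of the elements $\alpha+\omega_i\wedge\alpha'$, where $\alpha$ and $\alpha'$ are pulled back by the projection that forgets the $i$-th line. The summands with $n=0$ give a morphism
$$
\iota:\mathfrak H^*(X,p)\to\widetilde{\mathfrak H}^*(X,p).
$$
It is through $\iota$ that [B-W] identifies the target of $\operatorname{ch}$ with absolute Hodge cohomology.

Let $A^*(X)$ be the quotient of $\mathfrak H^*_{\mathbb P}(X)$ by the smaller subcomplex
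$$
\bigoplus_{n\ge1}\ \bigoplus_{I\subset\{1,\dots,n\}}\omega_I\wedge\mathfrak H^*(X,p-|I|),\qquad\omega_I=\bigwedge_{i\in I}\omega_i .
$$
Then $\iota$ factors as $\mathfrak H^*\to A^*\to\widetilde{\mathfrak H}^*$. For fixed $n$, the inner sum is a subcomplex of $\mathfrak H^*(X\times(\mathbb P^1)^n,p)$. Its inclusion is a quasi-isomorphism, by (1) and the Künneth formula. Filtering by $n$, we see that $A^*(X)/\mathfrak H^*(X,p)$ is an increasing union of acyclic complexes. Hence $A^*$ is a model.

**(5.2)** An *exact $n$-cube* is a functor from the ordered set $\{-1,0,1\}^n$ to hermitian bundles on $X$ whose edges are short exact sequences. Its face $\partial_i^j$ is obtained by setting the $i$-th coordinate equal to $j$. Let $C_n$ be the free abelian group on the isometry classes of exact $n$-cubes, modulo the zero cube. Its differential is
$$
d=\sum_{i=1}^n(-1)^i\chi_i,\qquad\chi_i=\partial_i^0-\partial_i^{-1}-\partial_i^1 .
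$$

Viewed in the direction $i$, a cube is a short exact sequence $F=(L\to M\to Q)$ of $(n-1)$-cubes. Let $Q^\circ$ denote $Q$ with the quotient metrics from $M$. The cube is *emi* if $Q=Q^\circ$ in every direction. It is *degenerate* if in some direction it has the form $(L=L\to0)$ or $(0\to Q=Q)$. Let $\mathcal D\subset C_*$ be the span of the degenerate cubes. Put
$$
\begin{aligned}
\lambda_iF&=(L\to M\to Q^\circ)+(Q\to Q^\circ\to0),&\qquad\lambda&=\lambda_n\cdots\lambda_1,\\
\nu_iF&=F-(L=L\to0)-(0\to Q=Q),&\nu&=\nu_n\cdots\nu_1 .
\end{aligned}
$$

**Lemma 5.1.** *The maps $\lambda$ and $\nu$ commute with $d$. The image of $\lambda$ lies in the span of the emi cubes, and $\lambda\mathcal D\subset\mathcal D$. Moreover $\nu\mathcal D=0$, and $\nu$ is the identity modulo $\mathcal D$.*

*Proof.* The formulas give $\chi_i\lambda_i=\chi_i\nu_i=\chi_i$. Both $\lambda_i$ and $\nu_i$ commute with the faces in the other directions. This proves the first assertion.

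The summands of $\lambda_iF$ satisfy $Q=Q^\circ$ in the direction $i$. The other $\lambda_j$ preserve this property, since an iterated quotient metric is the quotient metric.

For $j\ne i$, both $\lambda_j$ and $\nu_j$ preserve the span of the cubes that are degenerate in the direction $i$. This span is preserved by $\lambda_i$ and killed by $\nu_i$. Finally, each $\nu_i-1$ has its image in $\mathcal D$. $\square$

**(5.3)** The transgression of $F=(L\xrightarrow{f}M\to Q)$ in the direction $i$ is the cokernel of the fibrewise injective map
$$
L\longrightarrow L(1)\oplus M(1),\qquad s\longmapsto(s\,y_i,\,f(s)\,x_i),
$$
with the quotient metrics. By the nine lemma it is an exact $(n-1)$-cube on $X\times\mathbb P^1$. Transgressing in all directions gives a hermitian bundle $\operatorname{tr}_nF$ on $X\times(\mathbb P^1)^n$. The order does not matter: since cokernels commute, the result is always the same quotient of $\bigoplus_{\alpha\in\{-1,0\}^n}F_\alpha(1,\dots,1)$, with the quotient metric. Let $\tau(F)\in\mathfrak H^{2p-n}_{\mathbb P}(X)$ be the Chern form of $\operatorname{tr}_nF$.

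**Lemma 5.2.** *If $F$ is emi, then $d\tau(F)=\tau(dF)$. If $F$ is degenerate, then $\tau(F)$ vanishes in $\widetilde{\mathfrak H}^*(X,p)$.*

*Proof.* Transgressing first in the direction $i$, we find isometries
$$
\operatorname{tr}_nF|_{x_i=0}\cong\operatorname{tr}_{n-1}M,\qquad\operatorname{tr}_nF|_{y_i=0}\cong\operatorname{tr}_{n-1}L\oplus\operatorname{tr}_{n-1}Q^\circ,
$$
where the sum is orthogonal. Chern forms are closed and additive in orthogonal sums, so the first assertion follows.

The transgressions of $(0\to Q=Q)$ and $(L=L\to0)$ in the direction $i$ are $Q\otimes\mathcal O(1)$ and $L\otimes(\mathcal O(1)^{\oplus2}/\mathcal O)$. Both line bundles have $SU(2)$-invariant metrics, so their curvatures are real multiples of $\omega_i$. Hence $\tau(F)$ has the form $\alpha+\omega_i\wedge\alpha'$ of (5.1). $\square$

**(5.4)** For $E\in S_{n+1}(X)$, let $\operatorname{Cub}E$ be the $n$-cube with
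$$
(\operatorname{Cub}E)_\alpha=E_{l,m},\qquad l=\max\big(\{0\}\cup\{i\mid\alpha_i=1\}\big),\quad m=\min\big(\{n+1\}\cup\{i\mid\alpha_i=-1\}\big),
$$
where $E_{l,m}=0$ for $l>m$. This is the cube defined recursively in [B-W, (4.4)]. If $l$ and $m$ are computed from the coordinates other than the $i$-th, the corresponding edge in the direction $i$ is
$$
E_{l,\min(m,i)}\to E_{l,m}\to E_{\max(l,i),m} .
$$
It is exact. It has the form $(0\to Q=Q)$ when $i<l$, and the form $(L=L\to0)$ when $i>m$. Thus the faces $\partial_i^1\operatorname{Cub}E$ with $i>1$ and $\partial_i^{-1}\operatorname{Cub}E$ with $i<n$ are degenerate. The other faces are
$$
\partial_1^1\operatorname{Cub}E=\operatorname{Cub}\partial_0E,\qquad\partial_i^0\operatorname{Cub}E=\operatorname{Cub}\partial_iE,\qquad\partial_n^{-1}\operatorname{Cub}E=\operatorname{Cub}\partial_{n+1}E .
$$
Therefore, for $n\ge1$,
$$
d\operatorname{Cub}E\equiv\sum_{i=0}^{n+1}(-1)^i\operatorname{Cub}\partial_iE\pmod{\mathcal D}.\tag{5}
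$$

The *higher Bott-Chern form* of $E$ is the image of $\tau\lambda\operatorname{Cub}E$ in $\widetilde{\mathfrak H}^{2p-n}(X,p)$. The component of weight $p$ of $\operatorname{ch}(\sigma)$ is obtained by evaluating these forms on the Hurewicz image of $\sigma$ [B-W, Definition 4.9].

**Theorem 5.3** (Burgos, Wang). *For every variety $X$, every $n\ge0$ and every $\sigma\in K_n(X)$, the component of weight $p$ of $\operatorname{ch}(\sigma)$ is $\iota_*\rho^p(\sigma)$.*

*Proof.* Let $c(E)$ be the image of $\tau\lambda\nu\operatorname{Cub}E$ in $A^{2p-n}(X)$. Every step of the construction respects isometries, pull-backs and zero objects, which gives condition (i) of Definition 3.1. Condition (ii) follows from (5) and Lemmas 5.1 and 5.2. For $n=0$, $c(E)$ is the Chern form of $E$, so (iii) holds by (1.3). By Theorem 4.1, $\operatorname{ch}_c=\rho^p$.

Now $\nu$ is the identity modulo $\mathcal D$, and $\tau\lambda\mathcal D$ vanishes in $\widetilde{\mathfrak H}^*(X,p)$. So the projection $A^*\to\widetilde{\mathfrak H}^*$ sends $c(E)$ to the higher Bott-Chern form of $E$. Applying this projection to the equality $\operatorname{ch}_c(\sigma)=\rho^p(\sigma)$ gives the result. $\square$

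Since $p$ was arbitrary, this is the theorem stated in the introduction.

## References.

[Be 1] Beilinson, A. A., *Higher regulators and values of $L$-functions*, J. Soviet Math. **30** (1985), 2036–2070.

[Be 2] Beilinson, A. A., *Notes on absolute Hodge cohomology*, Contemp. Math. **55**, Part I (1986), 35–68.

[B-S-S] Bott, R., Shulman, H. and Stasheff, J., *On the de Rham theory of certain classifying spaces*, Adv. Math. **20** (1976), 43–56.

[B-T] Bunke, U. and Tamme, G., *Regulators and cycle maps in higher-dimensional differential algebraic $K$-theory*, Adv. Math. **285** (2015), 1853–1969.

[Bu] Burgos, J. I., *A $C^\infty$ logarithmic Dolbeault complex*, Compositio Math. **92** (1994), 61–86.

[B-W] Burgos, J. I. and Wang, S., *Higher Bott-Chern forms and Beilinson's regulator*, Invent. Math. **132** (1998), 261–305. Numbering as in arXiv:alg-geom/9611007.

[Da] Dan, N., *Multitransgression and regulators*, arXiv:0809.3460.

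[Fe 1] Feliu, E., *On uniqueness of characteristic classes*, J. Pure Appl. Algebra **215** (2011), 1223–1242.

[Fe 2] Feliu, E., *Adams operations on higher arithmetic $K$-theory*, Publ. Res. Inst. Math. Sci. **46** (2010), 115–169.

[Gi] Gillet, H., *Riemann-Roch theorems for higher algebraic $K$-theory*, Adv. Math. **40** (1981), 203–289.

[G-S] Gillet, H. and Soulé, C., *Characteristic classes for algebraic vector bundles with hermitian metric I, II*, Ann. of Math. **131** (1990), 163–238.

[Gr] Grayson, D., *Higher algebraic $K$-theory II (after Daniel Quillen)*, Lecture Notes in Math. 551, Springer-Verlag, 1976, 217–240.

[Ri] Riou, J., *Algebraic $K$-theory, $\mathbb A^1$-homotopy and Riemann-Roch theorems*, J. Topol. **3** (2010), 229–264.

[Sch] Schechtman, V. V., *On the delooping of Chern character and Adams operations*, Lecture Notes in Math. 1289, Springer-Verlag, 1987, 265–319.

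[Ta] Tamme, G., *Karoubi's relative Chern character and Beilinson's regulator*, Ann. Sci. Éc. Norm. Supér. (4) **45** (2012), 601–636.

[Wal] Waldhausen, F., *Algebraic $K$-theory of spaces*, Lecture Notes in Math. 1126, Springer-Verlag, 1985, 318–419.

[We 1] Weibel, C., *Homotopy algebraic $K$-theory*, Contemp. Math. **83** (1989), 461–488.

[We 2] Weibel, C., *The $K$-book*, Graduate Studies in Math. 145, Amer. Math. Soc., 2013.
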